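# A short proof of the completeness of GL for the derived ordinal topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golshani proved that, given GCH and a coherent sequence of measures with $o(\kappa)\ge\kappa$, one can force the provability logic GL to be complete for every finite derived topology on $\kappa$, preserving cofinalities and GCH. We give a short proof that needs only one measurable cardinal. We force well-orders that reflect to inaccessible cardinals, and use them to run Solovay's arithmetical completeness argument on the ordinals. In $L$ the well-orders already exist, and no forcing is needed.

## 1. Introduction

Let $\tau_0$ be the interval topology on an ordinal $\Omega$. Let $d_n(A)$ be the set of $\tau_n$-limit points of $A$, and let $\tau_{n+1}$ be generated by $\tau_n$ and all sets $d_n(A)$. Interpret propositional variables by subsets of $\Omega$, Boolean connectives by set operations, and $\Diamond$ by $d_n$. Then $\mathrm{Log}(\Omega,\tau_n)$ is the set of formulas true at every point under every valuation.

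The spaces are scattered, so $\mathbf{GL}\subseteq\mathrm{Log}(\Omega,\tau_n)$ by Esakia's soundness theorem (see [BG]). For the first two topologies the converse is classical.

**Fact 1** ([Bl]; part (a) is due independently to Abashidze).

(a) If $\Omega\ge\omega^\omega$, then $\mathrm{Log}(\Omega,\tau_0)=\mathbf{GL}$.

(b) If $\square_{\aleph_k}$ holds for all $k<\omega$ and $\Omega\ge\aleph_\omega$, then $\mathrm{Log}(\Omega,\tau_1)=\mathbf{GL}$.

The case $n\ge2$ was open until Golshani [G, Theorem 1.1] obtained the conclusion of the following theorem. He assumed GCH and a coherent sequence $\vec U$ of normal measures with $o^{\vec U}(\kappa)\ge\kappa$.

**Main Theorem.** *Assume GCH, and let $\kappa$ be measurable. There is a forcing extension, preserving cofinalities and GCH, in which $\mathrm{Log}(\kappa,\tau_n)=\mathbf{GL}$ for every $n<\omega$.*

Golshani's is the only earlier proof I know. It starts from Witzany's theorem [W] on realizing well-founded orders in the reflection ordering of stationary sets, together with further information taken from Witzany's proof. Using Bagaria's theory of simultaneous stationarity [Ba], it proves a transfer theorem from $\tau_n$ to $\tau_{n+2}$. It then lifts Blass's labelings of certain infinite trees two levels at a time.

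**What is new.** The proof below uses none of this machinery and treats all $n\ge2$ by one argument. It has three steps.

1. Given coherent well-orders, the least witness that $\alpha$ is not a limit point of one of a given family of sets remains the least witness at nearby inaccessibles (§3).
2. Following least witnesses through a finite Kripke model produces a topological countermodel (§4).
3. Coherent well-orders can be forced by shooting clubs (§5).

The hypothesis drops from $o(\kappa)\ge\kappa$ to measurability. The first two steps also give completeness for $\tau_n$ in $L$ from a $\Pi^1_n$-indescribable cardinal (§6).

For $n\ge 2$ we quote only soundness, Segerberg's theorem that GL is complete for finite strict partial orders, and textbook facts about forcing [C]. The classical cases $n=0,1$ are taken from Fact 1, as in [G]. They play no role in our proof for $n\ge2$.

**Sources of the ideas.** Step 2 adapts Solovay's construction [S]. The self-referential set in Lemma 3 imitates the Rosser-style proof of the Friedman–Goldfarb–Harrington theorem (see [J]). Our coherence principle is modelled on local club condensation, and our forcing on the forcings for that principle in [FH] and [HWW].

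## 2. Notation

Fix an inaccessible cardinal $\kappa$ and work in the space $\kappa+1$. Let $I$ be the set of inaccessible cardinals $\le\kappa$. Put $d_{-1}(A)=\{\gamma:A\cap\gamma\ne\emptyset\}$, which is a final segment. We use the following elementary facts.

**(T1)** Whether $\gamma\in d_k(A)$ depends only on $A\cap\gamma$, because $[0,\gamma]$ is open.

**(T2)** If $-1\le k<n$, then $d_k(A)$ is $\tau_n$-clopen. This is clear for $k=-1$. For $k\ge 0$ the set is open by definition, and it is $\tau_k$-closed because derived sets in Hausdorff spaces are closed.

**(T3)** A $\tau_n$-neighborhood base at $\alpha$ is given by those sets
$$[0,\alpha]\cap d_{k_1}(A_1)\cap\dots\cap d_{k_r}(A_r)\qquad(-1\le k_m<n,\ A_m\subseteq\alpha)$$
that contain $\alpha$. By induction on $n$, the truth of "$\alpha\in d_n(A)$" therefore does not depend on the ambient ordinal. For the same reason it is absolute between transitive models of ZFC with the same subsets of $\alpha$.

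**(T4)** $d_1(I)\subseteq I$. Indeed, any $\alpha\in d_1(I)$ is an uncountable strong limit cardinal. Suppose it is singular, and take a cofinal $A\subseteq\alpha$ of order type $\operatorname{cf}\alpha$ with $\min A>\operatorname{cf}\alpha$. Then $d_0(A)$ is a $\tau_1$-neighborhood of $\alpha$ consisting of singular ordinals, a contradiction.

Let $\alpha\in I$. A property holds for **$n$-almost all $\gamma<\alpha$** if it holds for all $\gamma\in I\cap\alpha\cap U$, for some $\tau_n$-neighborhood $U$ of $\alpha$. Note that only inaccessible $\gamma$ are considered. By (T3), "1-almost all" means "all inaccessibles in some club". What holds for $n$-almost all $\gamma$ also holds for $(n+1)$-almost all $\gamma$.

Let $K_\alpha$ be the set of **codes**, that is, finite tuples
$$x=(i;\,k_1,A_1;\dots;k_r,A_r),\qquad i<\alpha,\quad -1\le k_m<\omega,\quad A_m\subseteq\alpha .$$
We call $i$ the **tag** of $x$ and put $N(x)=\bigcap_m d_{k_m}(A_m)$. Let $x|\gamma$ be the result of replacing each $A_m$ by $A_m\cap\gamma$. By (T1), the sets $N(x)$ and $N(x|\gamma)$ agree on $[0,\gamma]$.

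**Definition 2.** For each $\alpha\in I$ let $<_\alpha$ be a well-order of $K_\alpha$. These well-orders are **coherent** if the following holds for all $\alpha\in I$ and $x\in K_\alpha$. There are a list $\langle y_\eta:\eta<\alpha\rangle$ of $\{y:y\le_\alpha x\}$, possibly with repetitions, and a club $C\subseteq\alpha$, such that for every $\gamma\in C\cap I$,
$$\{y_\eta|\gamma:\eta<\gamma\}\ \text{ is an initial segment of }(K_\gamma,<_\gamma).\tag{$*$}$$

In §§3 and 4 we assume that coherent well-orders are given.

## 3. Least witnesses reflect

Let $n\ge1$ and $\alpha\in I$. Let $\vec B=\langle B_i:i\in J\rangle$ be a family of subsets of $\kappa+1$, where $J\subseteq\kappa$. A code $x\in K_\alpha$ is an **$n$-witness for $\vec B$ at $\alpha$** if its tag $i$ lies in $J$, all its $k_m$ are less than $n$, and
$$\alpha\in N(x),\qquad N(x)\cap B_i\cap\alpha=\emptyset .$$
Let $\sigma_n(\vec B,\alpha)$ be the tag of the $<_\alpha$-least $n$-witness. It is undefined if there is no witness. The definition and (T3) give three properties:

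- $\sigma_n(\vec B,\alpha)$ depends on $\vec B$ only through $\langle B_i\cap\alpha:i\in J\rangle$.
- If $\sigma_n(\vec B,\alpha)=i$, then $\alpha\notin d_n(B_i)$.
- $\sigma_n(\vec B,\alpha)$ is undefined if and only if $\alpha\in d_n(B_i)$ for all $i\in J\cap\alpha$.

**Lemma 3.** *The following hold for all $n\ge1$ and all $\alpha\in I$.*

$(\mathrm{Diag}_n)$ *Suppose that, for each $\eta<\alpha$, the property $P_\eta(\gamma)$ holds for $n$-almost all $\gamma<\alpha$. Then $n$-almost all $\gamma<\alpha$ satisfy $P_\eta(\gamma)$ for every $\eta<\gamma$.*

$(\mathrm{Ref}_n)$ *For every $\vec B$, if $\sigma_n(\vec B,\alpha)=i$, then $\sigma_n(\vec B,\gamma)=i$ for $n$-almost all $\gamma<\alpha$.*

*Proof.* We use induction on $n$, for all $\alpha$ at once. The statement $(\mathrm{Diag}_1)$ holds because clubs are closed under diagonal intersections.

*$(\mathrm{Diag}_n)$ implies $(\mathrm{Ref}_n)$.* Fix $y\in K_\alpha$, with tag $i'$. For $n$-almost all $\gamma<\alpha$,
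$$y|\gamma\text{ is an $n$-witness at }\gamma\iff y\text{ is an $n$-witness at }\alpha.\tag{$\dagger$}$$
Indeed, if $i'\notin J$ or some $k_m\ge n$, both sides fail. Otherwise $N(y)$ is $\tau_n$-clopen, so $\gamma\in N(y)\Leftrightarrow\alpha\in N(y)$ for $n$-almost all $\gamma$. Moreover, for all sufficiently large $\gamma<\alpha$ we have $i'<\gamma$, and $N(y)\cap B_{i'}$ meets $\gamma$ if and only if it meets $\alpha$. This proves $(\dagger)$.

Now let $x$ be the least witness at $\alpha$, and take $\langle y_\eta:\eta<\alpha\rangle$ and $C$ from Definition 2. By $(\mathrm{Diag}_n)$, for $n$-almost all $\gamma$ we have $\gamma\in C$, $x\in\{y_\eta:\eta<\gamma\}$, and $(\dagger)$ for every $y_\eta$ with $\eta<\gamma$. For such $\gamma$, the code $x|\gamma$ is the only witness at $\gamma$ in the initial segment $(*)$. Hence it is the least witness at $\gamma$. It has the same tag as $x$.

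*$(\mathrm{Diag}_n)$ and $(\mathrm{Ref}_n)$ imply $(\mathrm{Diag}_{n+1})$.* We may assume $\alpha\in d_n(I)$, since otherwise the conclusion is vacuous. Each $P_\eta$ holds at all inaccessibles below $\alpha$ in some neighborhood of $\alpha$ of the form
$$U_\eta\cap\bigcap_{m<r_\eta}d_n(A_{\eta,m}),\qquad U_\eta\in\tau_n,\quad r_\eta<\omega .$$
Put $B_{\omega\cdot\eta+m+1}=A_{\eta,m}$. Complete the family $\vec B$ by one more set $B_0\subseteq I$, defined by recursion on $\gamma\in I$:
$$\gamma\in B_0\iff\sigma_n(\vec B,\gamma)=0 .$$
The recursion is legitimate because the right side refers to $B_0$ only through $B_0\cap\gamma$.

First, $\alpha\in d_n(B_0)$. If not, then $\sigma_n(\vec B,\alpha)$ is defined, and it equals $0$ because $\alpha\in d_n(B_i)$ for every other index $i$. By $(\mathrm{Ref}_n)$, $n$-almost all $\gamma<\alpha$ lie in $B_0$. Since $\alpha\in d_n(I)$, this gives $\alpha\in d_n(B_0)$ after all.

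Second, if $\gamma\in I\cap d_n(B_0)$, then $\sigma_n(\vec B,\gamma)$ is undefined. It is not $0$, because $\gamma\in d_n(B_0)$. If it were some $i\ne0$, then by $(\mathrm{Ref}_n)$ $n$-almost all $\delta<\gamma$ would lie outside $B_0$. As $B_0\subseteq I$, this would contradict $\gamma\in d_n(B_0)$.

Thus $d_n(B_0)$ is a $\tau_{n+1}$-neighborhood of $\alpha$, and each inaccessible $\gamma<\alpha$ in it lies in $d_n(B_i)$ for every index $i<\gamma$. In particular $\gamma\in d_n(A_{\eta,m})$ whenever $\eta<\gamma$ and $m<r_\eta$. By $(\mathrm{Diag}_n)$, $n$-almost all $\gamma<\alpha$ also lie in $U_\eta$ for every $\eta<\gamma$. This proves $(\mathrm{Diag}_{n+1})$. ∎

## 4. Solovay's argument

**Proposition 4.** *Suppose that coherent well-orders exist, $n\ge2$, and $\kappa\in d_{n+1}(I)$. Then $\mathrm{Log}(\kappa,\tau_n)=\mathbf{GL}$.*

*Proof.* Let $\varphi\notin\mathbf{GL}$. Then $\varphi$ fails at a node $w$ of a Kripke model on a finite strict partial order $(W,\prec)$. Here $t\models\Diamond\psi$ means that $s\models\psi$ for some $s\succ t$. Take $W$ to be a set of positive integers, and add a new node $0$ below all the others.

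We define $\ell:I\to W\cup\{0\}$ by recursion, writing $L_s=\ell^{-1}\{s\}$. The **walk at $\alpha$** starts at $0$. From a node $t$ it moves to
$$\sigma_n(\langle L_s:s\succ t\rangle,\alpha)$$
if this is defined, and otherwise it stops. The walk depends only on $\ell{\restriction}\alpha$. It is $\prec$-increasing, so it stops. Let $\ell(\alpha)$ be its last node.

If $\ell(\alpha)=t$, then:

1. $\alpha\in d_n(L_s)$ for every $s\succ t$, because the walk stopped at $t$.
2. If $t\ne0$, then $\alpha\notin d_n(L_t)$, because the walk moved to $t$.
3. For $n$-almost all $\gamma<\alpha$, the walk at $\gamma$ visits $t$. This follows by applying $(\mathrm{Ref}_n)$ to each of the finitely many moves.

We claim that $\ell(\kappa)=0$. Let $t=\ell(\kappa)$. By (1) and (3), for $(n+1)$-almost all $\gamma<\kappa$ the walk at $\gamma$ visits $t$, and $\gamma\in d_n(L_s)$ for all $s\succ t$. Such a walk stops at $t$. Since $\kappa\in d_{n+1}(I)$, we get $\kappa\in d_{n+1}(L_t)\subseteq d_n(L_t)$. By (2), $t=0$.

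Let $O=d_1(I)$. It contains $\kappa$, it is $\tau_n$-open because $n\ge2$, and $O\subseteq I$ by (T4). Interpret each variable $p$ by $\bigcup\{L_s:s\in W,\ s\models p\}$. We show by induction on $\psi$ that
$$\alpha\models\psi\iff\ell(\alpha)\models\psi\qquad\text{for all }\alpha\in O\setminus L_0 .$$
Only the step for $\Diamond\psi$ needs an argument. Let $t=\ell(\alpha)$.

Suppose some $s\succ t$ satisfies $\psi$. By (1) and the openness of $O$, we have $\alpha\in d_n(L_s\cap O)$. Hence $\alpha\models\Diamond\psi$.

Suppose no $s\succ t$ satisfies $\psi$. By (2) and (3), $\alpha$ has a punctured neighborhood contained in $O$ on which $\ell(\gamma)\succ t$. The formula $\psi$ fails throughout this neighborhood, so $\alpha\not\models\Diamond\psi$.

Finally, (1) at $\kappa$ gives some $\alpha<\kappa$ in $L_w\cap O$. The formula $\varphi$ fails at $\alpha$. By (T1) and (T3), it still fails there when the space and the valuation are restricted to $\kappa$. ∎

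## 5. Forcing coherent well-orders

**Proposition 5.** *Assume GCH, and let $\kappa$ be measurable. There is an extension, preserving cofinalities and GCH, in which coherent well-orders exist and $\kappa\in d_n(I)$ for all $n<\omega$.*

*Proof.* Let $I$ be computed in $V$. We use an Easton-support iteration $\mathbb P=\mathbb P_{\kappa+1}$, with direct limits at inaccessibles and inverse limits elsewhere. It is nontrivial only at stages $\alpha\in I$. Stage $\alpha$ enumerates $K_\alpha$ and adds the clubs required by Definition 2. Write $G$ for the generic and $G_\alpha$ for its restriction to $\mathbb P_\alpha$.

**Stage $\alpha$.** Work in $V[G_\alpha]$. Inductively, $\alpha$ is inaccessible there, GCH holds, and $<_\gamma$ has been defined for $\gamma\in I\cap\alpha$. Fix surjections $e_\xi:\alpha\to\xi+1$ for $\xi<\alpha^+$.

We recursively define posets $Q_\nu$ for $\nu\le\alpha^+$ and choose $Q_\xi$-names $\dot x_\xi$ for elements of $K_\alpha$, for $\xi<\alpha^+$. Let $\dot T_\xi$ be a $Q_\xi$-name for
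$$T_\xi=\bigl\{\gamma<\alpha:\ \gamma\notin I,\text{ or }\{x_{e_\xi(\eta)}|\gamma:\eta<\gamma\}\text{ is an initial segment of }(K_\gamma,<_\gamma)\bigr\}.$$
A condition in $Q_\nu$ is a function $p$ whose domain is a subset of $\nu$ of size less than $\alpha$. For each $\xi\in\operatorname{dom}p$ we require that $p(\xi)$ be a nonempty closed bounded subset of $\alpha$, that $p{\restriction}\xi\in Q_\xi$, and that
$$p{\restriction}\xi\Vdash p(\xi)\subseteq\dot T_\xi .$$
Conditions are extended by enlarging the domain and end-extending the values. Stage $\alpha$ forces with $Q=Q_{\alpha^+}$. These posets have three properties.

(a) *For $\xi<\nu$, $Q_\xi$ is a complete subposet of $Q_\nu$.* If $p\in Q_\nu$ and $q\le p{\restriction}\xi$ in $Q_\xi$, then $q\cup p{\restriction}[\xi,\nu)$ is a condition below $p$.

(b) *$|Q_\nu|\le\alpha$ for $\nu<\alpha^+$, and $Q$ is $\alpha^+$-c.c.* Two conditions that agree on their common domain are compatible, since their union is a condition. Now use $\alpha^{<\alpha}=\alpha$ and the $\Delta$-system lemma.

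(c) *For each infinite cardinal $\mu<\alpha$, each $Q_\nu$ has a dense subset in which decreasing sequences of length at most $\mu$ have lower bounds.* Take the conditions $p$ with $\max p(\xi)>\mu$ for all $\xi\in\operatorname{dom}p$. They are dense because a large successor ordinal can be appended to any coordinate. Given a decreasing sequence, take the closure of the union in each coordinate. Any new point exceeds $\mu$ and has cofinality at most $\mu$, so it is not in $I$. By induction on the coordinates, the result is a condition.

By (b), each element of $K_\alpha$ in the $Q$-extension has a $Q_\xi$-name for some $\xi<\alpha^+$. Codes can be identified with subsets of $\alpha$, so there are only $\alpha^+$ nice names to consider. By the usual bookkeeping, choose the names $\dot x_\xi$ so that $\langle x_\xi:\xi<\alpha^+\rangle$ lists all of $K_\alpha$ in the $Q$-extension.

Let $<_\alpha$ order $K_\alpha$ by first occurrence in this list. Coordinate $\xi$ of the generic is a club $C_\xi\subseteq T_\xi$. If $x$ first occurs as $x_\xi$, then $\langle x_{e_\xi(\eta)}:\eta<\alpha\rangle$ and $C_\xi$ satisfy Definition 2.

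**Preservation.** This is the standard Easton argument (see [C]). Let $\mu$ be regular. By (b), the part of $\mathbb P$ consisting of the stages $\le\mu$ is $\mu^+$-c.c. and has a dense subset of size at most $\mu^+$. By (c), the remaining part adds no $\mu$-sequences of ordinals. Hence cofinalities are preserved, and counting nice names gives $2^\mu=\mu^+$.

A singular cardinal $\lambda$ therefore remains a strong limit. Its $\operatorname{cf}\lambda$-sequences are added by a forcing of size less than $\lambda$, so $2^\lambda=\lambda^{\operatorname{cf}\lambda}=\lambda^+$.

The same argument applies to each $\mathbb P_\alpha$, which justifies the inductive assumption above. It also shows that $I$ is unchanged and that stages after $\alpha$ do not change $K_\alpha$. So the well-orders are coherent in $V[G]$.

**The choice at stage $\kappa$.** Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Below $\kappa$, choose the surjections and the bookkeeping arbitrarily. At $\kappa$, use the choices made at stage $\kappa$ of the $j$-image of the construction below $\kappa$.

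This is legitimate because $M[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$, so the two models compute the same posets $Q_\nu$ and the same nice names. Thus $\mathbb P$ is an initial segment of $j(\mathbb P_\kappa)$, and $<_\kappa$ is the order that $j(\mathbb P_\kappa)$ produces at $\kappa$. The models $M[G]$ and $V[G]$ have the same subsets of $\kappa$.

From now on $Q_\xi$, $x_\xi$, $e_\xi$, $T_\xi$ and $C_\xi$ refer to stage $\kappa$, and $g_\xi$ is the $Q_\xi$-generic given by $G$.

**Proof that $\kappa\in d_n(I)$ for all $n$.** In $V[G]$, let $x\in K_\kappa$ and $\kappa\in N(x)$. By (T3), it suffices to show that $N(x)$ meets $I\cap\kappa$. Fix $\nu<\kappa^+$ with $x\in V[G_\kappa][g_\nu]$.

By forcing over $V[G]$, extend $G$ to a filter $G'$ that is $j(\mathbb P_\kappa)$-generic over $M$. Conditions in $\mathbb P_\kappa$ have bounded support, so $j$ lifts to $j:V[G_\kappa]\to M[G']$. Define a function $q$ on $j[\nu]$ by
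$$q(j(\xi))=C_\xi\cup\{\kappa\}.$$
It belongs to $M[G']$ because $j{\restriction}\nu\in M$, and there it has size less than $j(\kappa)$.

We show by induction on $\xi\le\nu$ that $q{\restriction}j(\xi)\in j(Q_\xi)$. The zero and limit cases are immediate from the definition of a condition.

Suppose the claim holds for $\xi$. For $p\in g_\xi$, the condition $j(p)$ has domain $j[\operatorname{dom}p]$, and its value at $j(\zeta)$ is $p(\zeta)$, an initial segment of $C_\zeta$. So $q{\restriction}j(\xi)\le j(p)$. Consequently any $j(Q_\xi)$-generic $h$ containing $q{\restriction}j(\xi)$ gives a lifting
$$j:V[G_\kappa][g_\xi]\to M[G'][h].\tag{$\ddagger$}$$
If $\xi<\nu$, then $C_\xi\subseteq T_\xi=j(T_\xi)\cap\kappa$. Also, $j(y)|\kappa=y$ for every code $y\in K_\kappa$ in the domain of $j$. Hence
$$\{j(x_{e_\xi(\eta)})|\kappa:\eta<\kappa\}=\{x_\zeta:\zeta\le\xi\},$$
which is an initial segment of $(K_\kappa,<_\kappa)$. This says that $\kappa\in j(T_\xi)$. Since $h$ was arbitrary, $q{\restriction}j(\xi)$ forces $C_\xi\cup\{\kappa\}\subseteq j(\dot T_\xi)$. The claim follows for $\xi+1$.

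Now take the lifting $(\ddagger)$ with $\xi=\nu$. By closure, $M[G'][h]$ has the same subsets of $\kappa$ as $M[G]$, and hence as $V[G]$. Since $j(x)|\kappa=x$, (T1) and (T3) show that
$$M[G'][h]\models\ \kappa\in N(j(x))\cap j(I)\cap j(\kappa).$$
By elementarity, there is $\gamma\in N(x)\cap I\cap\kappa$ in $V[G_\kappa][g_\nu]$. This model has the same subsets of $\gamma$ as $V[G]$, so $\gamma\in N(x)$ in $V[G]$ too. ∎

**Proof of the Main Theorem.** First force $\square_{\aleph_k}$ for all $k<\omega$, using the standard full-support iteration of Jensen's posets of initial segments. This preserves cofinalities and GCH. The forcing has size less than $\kappa$, so $\kappa$ remains measurable.

Now apply Proposition 5. The square sequences survive because cardinals are preserved. In the final model, Fact 1 gives the cases $n=0,1$, and Proposition 4 gives all $n\ge2$. ∎

## 6. Two supplements

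Neither result in this section is needed for the Main Theorem.

**Corollary 6.** *If $V=L$, $n\ge2$, and $\kappa$ is $\Pi^1_n$-indescribable, then $\mathrm{Log}(\kappa,\tau_n)=\mathbf{GL}$.*

*Proof.* Order each $K_\alpha$ by $<_L$. Given $x\in K_\alpha$, choose a list $\vec y\in L_{\alpha^+}$, of length $\alpha$, of the codes in $K_\alpha$ that are $\le_L x$. For club many $\gamma<\alpha$ there is $H\prec L_{\alpha^+}$ with $\vec y\in H$ and $H\cap\alpha=\gamma$.

By condensation, $H$ collapses to some $L_\delta$, and $\vec y$ collapses to $\langle y_\eta|\gamma:\eta<\gamma\rangle$. This sequence lists an initial segment of $(K_\gamma\cap L_\delta,<_L)$. Since $L_\delta$ is an initial segment of $<_L$, condition $(*)$ holds. So the well-orders are coherent.

If $S$ is a $\Pi^1_n$-indescribable subset of $\kappa$, then $\kappa\in d_{n+1}(S)$ ([Ba]; see also [BC, Proposition 2.9]). Apply this to $S=I\cap\kappa$ and use Proposition 4. ∎

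Golshani also shows that in his model the bimodal logic $\mathbf{GLP}_2$ is complete for the pairs $(\tau_{2k},\tau_{2k+1})$. He quotes the case $k=0$ from Beklemishev. The remaining cases are contained in the next proposition, which applies to our model. The proof follows Beklemishev's polymodal version of Solovay's construction [Be2]. I claim no priority for the statement (see the note to [G]).

**Proposition 7.** *Suppose that coherent well-orders exist and $\kappa\in d_n(I)$ for all $n$. If $2\le n_0<\dots<n_{r-1}$, then the logic of $(\kappa;\tau_{n_0},\dots,\tau_{n_{r-1}})$ is $\mathbf{GLP}_r$.*

*Proof.* Soundness holds because the topologies are scattered and increasing, and satisfy (T2).

Let $\varphi\notin\mathbf{GLP}_r$. By Beklemishev's reduction of GLP to the logic J [Be1], $\varphi$ fails somewhere in a finite Kripke model $(W,R_0,\dots,R_{r-1})$ with the following properties:

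- Each $R_k$ is irreflexive, and $s\,R_k\,t\,R_l\,u$ implies $s\,R_{\min(k,l)}\,u$.
- If $k<l$ and $s\,R_l\,t$, then $s$ and $t$ have the same $R_k$-successors.
- If $[k]\psi$ is a subformula of $\varphi$ and $k<l<r$, then $[k]\psi\to[l]\psi$ holds at every node.

Take $W$ to consist of positive integers. Add a node $0$ whose only arrows are $0\,R_0\,s$ for all $s\in W$.

The walk at $\alpha$ starts at $0$ and now has phases $k=0,\dots,r-1$. In phase $k$ it moves from $t$ to $\sigma_{n_k}(\langle L_s:t\,R_k\,s\rangle,\alpha)$ for as long as this is defined. As before, $\ell(\alpha)$ is the last node and $L_s=\ell^{-1}\{s\}$.

Each move in phase $k$ reflects to $n_k$-almost all $\gamma<\alpha$, by Lemma 3. The condition that ends phase $k$ reflects to $(n_k+1)$-almost all $\gamma<\alpha$, since it asserts membership in finitely many sets $d_{n_k}(L_s)$.

Let $t=\ell(\alpha)$, and let $z$ be the position at the end of phase $k$. Then $z$ and $t$ have the same $R_k$-successors, and:

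1. $\alpha\in d_{n_k}(L_s)$ whenever $t\,R_k\,s$.
2. If $t\ne0$, then $z\ne0$. So the walk moved to $z$ in some phase $\le k$, and $\alpha\notin d_{n_k}(L_z)$.
3. For $n_k$-almost all $\gamma<\alpha$, the walk at $\gamma$ is at $z$ at some time in phase $k$. So either $\ell(\gamma)=z$, or $z\,R_l\,\ell(\gamma)$ for some $l\ge k$.

The whole walk at $\kappa$ reflects to $(n_{r-1}+1)$-almost all $\gamma<\kappa$. Hence $\kappa\in d_{n_{r-1}}(L_{\ell(\kappa)})$, and (2) gives $\ell(\kappa)=0$.

Use the set $O$ and the valuation from Proposition 4. By induction on subformulas $\psi$ of $\varphi$, we have $\alpha\models\psi\Leftrightarrow\ell(\alpha)\models\psi$ for $\alpha\in O\setminus L_0$. Indeed, if $t\not\models[k]\psi$, then (1) gives $\alpha\not\models[k]\psi$. If $t\models[k]\psi$, then $z\models[k]\psi$, so $z\models[l]\psi$ for all $l\ge k$. Then (2) and (3) give $\alpha\models[k]\psi$.

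By (1) at $\kappa$, every node of $W$ is the label of a point of $O\cap\kappa$. So $\varphi$ fails below $\kappa$. ∎
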